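\documentclass[11pt]{amsart}

\usepackage{enumerate,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Extension of monotone quasisymmetric mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the restrictions of $\delta$-monotone homeomorphisms of a Hilbert space to arbitrary subsets, and solve the corresponding problem for their convex potentials. The estimates do not depend on the dimension.
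\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $E$ be a subset of a real Hilbert space $H$, with at least two points. A map $f\colon E\to H$ is \emph{monotone} if $\inn{f(a)-f(b),a-b}\ge 0$ for all $a,b\in E$. It is \emph{$\delta$-monotone}, where $0<\delta\le 1$, if
\[
\inn{f(a)-f(b),a-b}\ge \delta\,\abs{f(a)-f(b)}\,\abs{a-b},\qquad a,b\in E.
\]
Examples include the radial stretchings $\abs{x}^{p-1}x$, $p>0$, and the maps obtained from doubling measures in~\cite{KMW}. Monotone maps have a complete extension theory, due to Minty~\cite{Minty}, but a monotone extension may be discontinuous or may collapse a ball to a point. The extension problem for $\delta$-monotone maps asks when $f$ is the restriction of a $\delta'$-monotone homeomorphism of $H$. The answer involves the following notion.

\begin{definition}\label{qsdef}
Let $A\ge 1$ and $0<\alpha\le 1$. An injective map $f\colon E\to H$ is \emph{$(A,\alpha)$-quasisymmetric} if
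\[
\frac{\abs{f(a)-f(b)}}{\abs{f(a)-f(b')}}\le A\max(t^{\alpha},t^{1/\alpha}),\qquad t=\frac{\abs{a-b}}{\abs{a-b'}},
\]
whenever $a,b,b'\in E$ and $a\ne b'$. It is \emph{power quasisymmetric} if this holds for some $A$ and $\alpha$.
\end{definition}

Kovalev~\cite[Theorem 6]{Kov} proved that when $\dim H\ge 2$, a nonconstant $\delta$-monotone map of a ball is quasisymmetric on the concentric ball of half the radius, with a modulus determined by $\delta$. On connected sets, quasisymmetry implies power quasisymmetry, quantitatively~\cite{TV}. So $f$ can have the desired extension only if it is power quasisymmetric.

Extensions have been constructed in several special situations. If $f$ is $\delta$-monotone and bi-Lipschitz, one can apply Kirszbraun's theorem to the strict contraction $\id-\varepsilon f$. Kovalev and Onninen~\cite{KO} extended $\delta$-monotone maps from $\R^n$ to $\R^{n+1}$, refining the theorem of Beurling and Ahlfors~\cite{BA}. Kalmykov, Kovalev and Rajala~\cite{KKR} studied extension from an open set to its closure, and Vellis~\cite{Vellis} treated quasisymmetric maps on subsets of the line. For general sets we know of no earlier answer, even in the plane. We show that the necessary condition is always sufficient.

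\begin{theorem}\label{main}
Let $f\colon E\to H$ be $\delta$-monotone and $(A,\alpha)$-quasisymmetric. Then $f$ extends to a homeomorphism $F$ of $H$ onto itself which is $\delta'$-monotone and $(A',\alpha)$-quasisymmetric. The constants $\delta'$ and $A'$ depend only on $\delta$, $A$ and $\alpha$.
\end{theorem}

Nothing is assumed about the geometry of $E$, and $H$ may be infinite-dimensional. Without monotonicity no such statement is possible: a bi-Lipschitz map of a round circle onto a knot has no extension to a homeomorphism of $\R^3$.

The construction also respects potentials. Convex functions with quasiconformal gradient were studied by Kovalev and Maldonado~\cite{KM}, and we obtain a Whitney extension theorem for this class.

\begin{theorem}\label{convex}
Let $f\colon E\to H$ be $(A,\alpha)$-quasisymmetric, and suppose that $u\colon E\to\R$ satisfies
\begin{equation}\label{jet}
u(b)-u(a)-\inn{f(a),b-a}\ge \delta\,\abs{f(a)-f(b)}\,\abs{a-b},\qquad a,b\in E.
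\end{equation}
Then the map $F$ in Theorem~\ref{main} can be chosen as $F=\nabla U$, where $U\colon H\to\R$ is a convex $C^1$ function that agrees with $u$ on $E$.
\end{theorem}

Exchanging $a$ and $b$ in~\eqref{jet} and adding shows that $f$ is $\delta$-monotone. Condition~\eqref{jet}, with some $\delta>0$, is also necessary; see Example~\ref{convexsets}. For convex functions whose gradient has a prescribed modulus of continuity, the extension problem in Hilbert spaces was solved by Azagra, Le Gruyer and Mudarra~\cite{ALM}. In Theorem~\ref{convex} the gradient has to be controlled from both sides, by a quantity that varies with location and scale.

In Section~\ref{prel} we encode $f$ by a convex function, a strictly convex variant of the Fitzpatrick function~\cite{Fitz}. Section~\ref{averaging} derives from it a one-parameter family of monotone extensions, by the proximal averaging method of Bauschke and Wang~\cite{BW}. Each member of the family is well behaved only where the local stretching factor is comparable to the parameter. As in~\cite{KMW}, $\delta$-monotonicity is then achieved by a superposition of monotone maps. The outcome is Theorem~\ref{precise}, which implies both results above. Examples are given in \S\ref{examples}, and two questions in \S\ref{remarks}.

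\section{Preliminaries}\label{prel}

Until the end of \S\ref{averaging}, $f$ is as in Theorem~\ref{main}. The letters $c$ and $C$ stand for positive constants that depend only on $\delta$, $A$, $\alpha$, and $X\approx Y$ means $cX\le Y\le CX$.

A quasisymmetric map into a complete space extends to the closure of its domain with the same modulus~\cite{TV}. The left side of~\eqref{jet} is at most $\abs{f(a)-f(b)}\abs{a-b}$, so $u$ extends by continuity as well. We therefore take $E$ to be closed, and write
\[
\Omega=H\setminus E,\qquad d(x)=\dist(x,E).
\]

Three standard facts will be used. The first two can be found in~\cite{Minty} and~\cite[Chapter II]{Brezis}; for the third see~\cite{LL,AA}.
\begin{itemize}
\item Let $w>0$. A monotone set $M\subset H\times H$ is maximal if and only if $\{y+wx\colon (x,y)\in M\}=H$ (Minty's theorem).
\item A continuous monotone map $F\colon H\to H$ such that $\abs{F(x)}\to\infty$ as $\abs{x}\to\infty$ is surjective.
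\item If $g\colon H\to\R$ is $L$-Lipschitz and $r>0$, there is an $L$-Lipschitz $C^1$ function within $Lr$ of $g$ whose gradient is $(CL/r)$-Lipschitz. We call it the regularization of $g$ at scale $r$.
\end{itemize}

Our first task is to decide how large the image of a ball should be.

\begin{lemma}\label{gauge}
There is a function $\rho\colon H\times(0,\infty)\to(0,\infty)$ such that
\begin{align}
t^\alpha\rho(x,r)&\le \rho(x,tr)\le t^{1/\alpha}\rho(x,r), && t\ge 1,\label{g1}\\
\rho(x',r)&\le (1+\abs{x-x'}/r)^{1/\alpha}\rho(x,r), && x,x'\in H,\label{g2}\\
c\,\abs{f(a)-f(a')}&\le \rho(a,\abs{a-a'})\le \abs{f(a)-f(a')}, && a,a'\in E,\ a\ne a'.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
Define
\[
\rho(x,r)=\inf\ \abs{f(b)-f(b')}\Big(\frac{R}{s}\Big)^{1/\alpha}\Big(\frac{r}{R}\Big)^{\alpha},
\]
where the infimum is over distinct $b,b'\in E$, and
\[
s=\abs{b-b'},\qquad R=\max(r,s,\abs{x-b}).
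\]
Each function under the infimum satisfies~\eqref{g1} and~\eqref{g2}. The choice $(b,b')=(a,a')$ gives the upper bound in~\eqref{g3}.

For the lower bound take $x=a$ and $r=\abs{a-a'}$. The set $S=\{a,a',b,b'\}$ has diameter $D\in[R,3R]$. For distinct $p,q\in S$ we have
\[
c\,(\abs{p-q}/D)^{1/\alpha}\diam f(S)\le \abs{f(p)-f(q)}\le C(\abs{p-q}/D)^{\alpha}\diam f(S).
\]
Indeed, the first inequality follows by comparing $q$ with every point of $S$ in Definition~\ref{qsdef}, and the second by comparing it with a point farthest from $p$. Apply the first to $b,b'$ and the second to $a,a'$ to get~\eqref{g3}. Positivity of $\rho$ now follows from~\eqref{g1}--\eqref{g3}.
\end{proof}

Set $\rho(x,0)=0$. The extension will stretch distances near $x\in\Omega$ by about
\[
\omega(x)=\rho(x,d(x))/d(x).
\]
The next lemma provides a slowly varying partition of unity adapted to $\omega$.

\begin{lemma}\label{partition}
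For each integer $m\ge 1$ there is a locally finite partition of unity $\{\chi_j\}_{j\in\Z}$ on $\Omega$, consisting of nonnegative $C^1$ functions, such that
\begin{equation}\label{p1}
\chi_j(x)>0\quad\text{implies}\quad c\,\omega(x)\le 2^j\le C2^m\omega(x),
\end{equation}
and, when $\abs{x-x'}\le d(x)/2$,
\begin{equation}\label{p2}
\sum_j\abs{\nabla\chi_j(x)}\le\frac{C}{m\,d(x)},\qquad
\sum_j\abs{\nabla\chi_j(x)-\nabla\chi_j(x')}\le\frac{C\abs{x-x'}}{m\,d(x)^2}.
\end{equation}
The constants are independent of $m$.
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $B\colon\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. By~\eqref{g2}, the function $\log_2(2^{-k}\rho(\cdot,2^k))$ is $C2^{-k}$-Lipschitz. Let $\lambda_k$ and $d_k$ be the regularizations of this function and of $d$ at scale $2^k/10$. Put
\[
\theta_k=B(2^{-k}d_k-1),\qquad \lambda=\sum_{k\in\Z}(\theta_k-\theta_{k+1})\lambda_k .
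\]
The coefficients $\theta_k-\theta_{k+1}$ add up to $1$ on $\Omega$. On the ball $\abs{x'-x}\le d(x)/2$ they vanish unless $2^k\approx d(x)$, and for such $k$ we have $\abs{\lambda_k-\log_2\omega(x)}\le C$ on this ball. Subtracting the constant $\log_2\omega(x)$ and using the product rule, we get
\[
\abs{\lambda(x)-\log_2\omega(x)}\le C,\quad
\abs{\nabla\lambda(x')}\le \frac{C}{d(x)},\quad
\abs{\nabla\lambda(x)-\nabla\lambda(x')}\le \frac{C\abs{x-x'}}{d(x)^2}.
\]
Now let $\chi_j=\beta_j\circ\lambda$, where
\[
\beta_j(s)=B\Big(\frac{j+1-s}{m}\Big)-B\Big(\frac{j-s}{m}\Big).
\]
The $\beta_j$ are nonnegative with sum $1$, and $\beta_j(s)=0$ unless $s-1<j<s+m$. Since $\abs{\beta_j'}+\abs{\beta_j''}\le C/m^2$, we have $\sum_j(\abs{\beta_j'}+\abs{\beta_j''})\le C/m$. This gives~\eqref{p1} and~\eqref{p2}.
\end{proof}

We need the same construction of a convex function in three spaces $Z$. Each has marked points $z_a$ and Hilbert norms $\norm{\cdot}_{a,t}$, indexed by $a\in E$ and $t>0$:
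\begin{enumerate}[(I)]
\item $Z=H$, \ $z_a=a$, \ $\norm{x}_{a,t}=\abs{x}/t$;
\item $Z=H$, \ $z_a=f(a)$, \ $\norm{y}_{a,t}=\abs{y}/\rho(a,t)$;
\item $Z=H\times H$, \ $z_a=(a,f(a))$, \ $\norm{(x,y)}_{a,t}^2=\abs{x}^2/t^2+\abs{y}^2/\rho(a,t)^2$.
\end{enumerate}
Gradients and subgradients always refer to the standard inner product of $Z$. Write $N_a(t)=t\rho(a,t)$. In all three cases, \eqref{g1} implies for $t\le t'$ that
\begin{gather}
(t'/t)^{\alpha}\norm{z}_{a,t'}\le\norm{z}_{a,t}\le (t'/t)^{1/\alpha}\norm{z}_{a,t'},\label{n1}\\
N_a(t)\norm{z}_{a,t}\le (t/t')^{\alpha}N_a(t')\norm{z}_{a,t'}.\label{n2}
\end{gather}
If $a,b\in E$ and $\abs{a-b}\le t$, then by Lemma~\ref{gauge}
\begin{equation}\label{n3}
\norm{\cdot}_{a,t}\approx\norm{\cdot}_{b,t},\qquad N_a(t)\approx N_b(t),\qquad \norm{z_a-z_b}_{a,t}\le C.
\end{equation}
Let $\tau_a(z)$ be the unique $t$ with $\norm{z-z_a}_{a,t}=1$, and let $\tau_a(z_a)=0$. From~\eqref{n1} and~\eqref{n3} we get
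\begin{equation}\label{n4}
\tau_b(z)\le C\max(\tau_a(z),\abs{a-b}).
\end{equation}

\begin{lemma}\label{envelope}
Let $Z$ be one of the spaces {\rm(I)--(III)}. Suppose that continuous affine functions $L_a\colon Z\to\R$, $a\in E$, satisfy
\begin{equation}\label{affine}
L_b(z)-L_a(z)\le N_a(s)\big(-\delta+C\norm{z-z_a}_{a,s}\big),\qquad s=\abs{a-b}>0 .
\end{equation}
Then there is a continuous convex function $\Phi$ on $Z$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For all $a\in E$ and $z\in Z$,
\begin{equation}\label{growth}
\Phi(z)-L_a(z)\approx N_a(\tau_a(z)).
\end{equation}
\item Let $K\ge1$, $r>0$ and $a\in E$. Suppose that $\tau_a(z),\tau_a(z')\le Kr$, and that $\tau_b(z)\ge r/K$ for every $b\in E$. Then
\[
\inn{\zeta-\zeta',z-z'}\ge c_K N_a(r)\norm{z-z'}_{a,r}^2
\]
for $\zeta\in\partial\Phi(z)$ and $\zeta'\in\partial\Phi(z')$. Here $c_K>0$ may also depend on $K$.
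\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in E$ and $t>0$ consider the convex function
\[
P_{b,t}(z)=N_b(t)\Big(\sqrt{1+\norm{z-z_b}_{b,t}^2}-2\Big).
\]
Suppose that $\tau=\tau_b(z)>0$. If $t\ge\tau$, then $P_{b,t}(z)<0$. If $t\le\tau$, then $P_{b,t}(z)\le (t/\tau)^\alpha N_b(\tau)$ by~\eqref{n2}. For $t=3^{-1/\alpha}\tau$ we have $\norm{z-z_b}_{b,t}\ge 3$, so $P_{b,t}(z)\ge N_b(t)\ge cN_b(\tau)$. Hence
\begin{equation}\label{supP}
\sup_{t>0}P_{b,t}(z)\approx N_b(\tau_b(z)),
\end{equation}
and only the values $t\approx\tau_b(z)$ matter in this supremum. Both sides of~\eqref{supP} vanish at $z=z_b$. Define
\[
\Phi=\sup_{b\in E,\ t>0}(L_b+\varepsilon P_{b,t}),
\]
with $\varepsilon$ to be chosen presently.

The lower bound in~\eqref{growth} comes from the terms with $b=a$. For the upper bound let $\tau=\tau_a(z)$ and $s=\abs{a-b}$. By~\eqref{n3}, \eqref{n4} and~\eqref{supP},
\[
P_{b,t}(z)\le C_1N_a(\max(s,\tau)).
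\]
Take $\varepsilon=\delta/(2C_1)$. If $s\le\tau$, then~\eqref{affine} and~\eqref{n2} give
\[
L_b(z)+\varepsilon P_{b,t}(z)-L_a(z)\le CN_a(\tau).
\]
If $s>\tau$, then~\eqref{affine} and~\eqref{n1} give
\[
L_b(z)+\varepsilon P_{b,t}(z)-L_a(z)\le N_a(s)\big(-\delta/2+C(\tau/s)^\alpha\big).
\]
The right side is negative when $s>\Lambda\tau$, for a suitable constant $\Lambda\ge1$, and is at most $CN_a(\tau)$ otherwise. This proves (i). It also shows that only the points $b$ with $\abs{a-b}\le\Lambda\tau_a(z)$ matter in the definition of $\Phi(z)$. Being convex and bounded on bounded sets, $\Phi$ is continuous.

In the proof of (ii) all constants may depend on $K$. Let $z_\theta=(1-\theta)z+\theta z'$ for $0\le\theta\le1$; then $\tau_a(z_\theta)\le Kr$. Consider $b\in E$ with $\abs{a-b}\le\Lambda Kr$. We have $\norm{z-z_b}_{b,r/K}\ge1$ and $\norm{z-z'}_{b,r/K}\le C$. So we can fix a constant $\theta\in(0,1/2]$ such that $\norm{z_\theta-z_b}_{b,r/K}\ge 1/2$ for all these $b$. Together with~\eqref{n4} this gives $\tau_b(z_\theta)\approx r$. Thus $\Phi(z_\theta)$ is the supremum over the pairs $(b,t)$ with $\abs{a-b}\le\Lambda Kr$ and $t\approx r$.

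For such pairs, $\norm{\cdot-z_b}_{b,t}\le C$ on the segment $[z,z']$. For any Hilbert norm, the second derivative of $\sqrt{1+\norm{p}^2}$ in the direction $h$ is at least $(1+\norm{p}^2)^{-3/2}\norm{h}^2$. Therefore
\[
P_{b,t}(z_\theta)\le(1-\theta)P_{b,t}(z)+\theta P_{b,t}(z')-cN_a(r)\norm{z-z'}_{a,r}^2 .
\]
Multiplying by $\varepsilon$, adding $L_b$ and taking the supremum, we obtain an inequality of the same form for $\Phi$. Since $\Phi(z_\theta)\ge\Phi(z)+\theta\inn{\zeta,z'-z}$, it follows that
\[
\Phi(z')-\Phi(z)-\inn{\zeta,z'-z}\ge cN_a(r)\norm{z-z'}_{a,r}^2 .
\]
It remains to add the inequality $\Phi(z)-\Phi(z')-\inn{\zeta',z-z'}\ge0$.
\end{proof}

We record what~\eqref{growth} alone says about the subgradients of a convex function $\Phi$. If $\zeta\in\partial\Phi(z)$ and $t=\tau_a(z)>0$, then
\begin{equation}\label{subgrad}
\inn{\zeta-\nabla L_a,z-z_a}\ge cN_a(t),\qquad
\sup_{\norm{h}_{a,t}\le1}\inn{\zeta-\nabla L_a,h}\le CN_a(t).
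\end{equation}
To see this, evaluate the subgradient inequality for $\Phi-L_a$ at $z_a$ and at $z+h$. When $z=z_a$, the second estimate holds for every $t>0$. Letting $t\to0$ gives $\partial\Phi(z_a)=\{\nabla L_a\}$.

\section{Averaging of monotone extensions}\label{averaging}

Consider the affine functions
\[
L_a(x,y)=\inn{f(a),x}+\inn{a,y}-\inn{a,f(a)}
\]
on the space (III). They satisfy
\[
(L_b-L_a)(x,y)=-\inn{f(b)-f(a),b-a}+\inn{f(b)-f(a),x-a}+\inn{b-a,y-f(a)},
\]
so~\eqref{affine} follows from $\delta$-monotonicity and~\eqref{g3}. In the setting of Theorem~\ref{main}, let $\Phi$ be the function supplied by Lemma~\ref{envelope}.

In the setting of Theorem~\ref{convex}, which we call the \emph{potential case}, we choose $\Phi$ differently. Write $L_a(x,y)=\ell_a(x)+\tilde\ell_a(y)$, where
\[
\ell_a(x)=u(a)+\inn{f(a),x-a},\qquad \tilde\ell_a(y)=\inn{a,y}-u(a).
\]
Denoting the left side of~\eqref{jet} by $D(a,b)$, we have
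\begin{align*}
(\ell_b-\ell_a)(x)&=-D(b,a)+\inn{f(b)-f(a),x-a},\\
(\tilde\ell_b-\tilde\ell_a)(y)&=-D(a,b)+\inn{b-a,y-f(a)}.
\end{align*}
Thus Lemma~\ref{envelope} applies to $\ell_a$ on the space (I) and to $\tilde\ell_a$ on the space (II). Call the resulting functions $\varphi$ and $\psi$, and let
\[
\Phi(x,y)=\varphi(x)+\psi(y).
\]
By~\eqref{n1}, the quantity $\tau_a$ for (III) is comparable to the larger of its counterparts for (I) and (II). Hence this $\Phi$ also satisfies~\eqref{growth}, and therefore~\eqref{subgrad}.

\begin{proposition}\label{family}
For every $w>0$ there is a continuous monotone map $G_w\colon H\to H$ with the following properties, in which the constants do not depend on $w$.
\begin{enumerate}[\rm(i)]
\item For $x\in H$ and $a\in E$,
\[
\abs{G_w(x)-f(a)}\le C\rho(a,\abs{x-a}),\qquad \inn{G_w(x)-f(a),x-a}\ge cN_a(\abs{x-a}).
\]
\item For $x\in\Omega$ and $\abs{x-x'}\le d(x)/2$,
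\begin{align*}
\abs{G_w(x)-G_w(x')}&\le C\max(w,\omega(x))\,\abs{x-x'},\\
\inn{G_w(x)-G_w(x'),x-x'}&\ge c\min(w,\omega(x))\,\abs{x-x'}^2.
\end{align*}
\item In the potential case, $G_w=\nabla U_w$ for a $C^1$ function $U_w$ that agrees with $u$ on $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M$ be the set of all $(x,y)\in H\times H$ for which there exists $v\in H$ such that
\begin{equation}\label{defM}
\zeta\in\partial\Phi(z),\qquad\text{where}\quad z=(x-v,\,y-wv),\quad \zeta=(y+wv,\,x+v).
\end{equation}
Taking $v=0$ shows that $M$ contains the graph of $f$. Given two triples $(x,y,v)$ satisfying~\eqref{defM}, let $\Delta$ denote the difference of the corresponding quantities. Expanding the inner product gives
\begin{equation}\label{identity}
2\inn{\Delta x,\Delta y}=\inn{\Delta\zeta,\Delta z}+2w\abs{\Delta v}^2 .
\end{equation}
In particular, $M$ is monotone.

For $q\in H$ let $(\xi,\eta)$ be the minimizer of the continuous, strongly convex function
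\[
\Phi(\xi,\eta)+\frac{\abs{w\xi-q}^2+\abs{\eta-q}^2}{2w}.
\]
Then $(q-w\xi,(q-\eta)/w)\in\partial\Phi(\xi,\eta)$. This is~\eqref{defM} with
\[
v=\frac{q-\eta-w\xi}{2w},\qquad x=\xi+v,\qquad y=\eta+wv,
\]
and we have $y+wx=q$. By Minty's theorem, $M$ is maximal.

\emph{Proof of} (i). Let $(x,y)\in M$, $a\in E$ and $t=\tau_a(z)$. By the definition of $\tau_a$ and by~\eqref{subgrad},
\[
\abs{x\pm v-a}\le Ct,\qquad \abs{y\pm wv-f(a)}\le C\rho(a,t)
\]
for both signs; this remains true if $t=0$. Hence $\abs{x-a}\le Ct$ and $\abs{y-f(a)}\le C\rho(a,t)$. Next apply~\eqref{identity} with $(a,f(a),0)$ as the second triple. Using~\eqref{subgrad} again, we find
\[
c\,t\rho(a,t)\le\inn{x-a,y-f(a)}\le C\abs{x-a}\rho(a,t).
\]
It follows that
\begin{equation}\label{scale}
\tau_a(z)\approx\abs{x-a}\qquad\text{for every } a\in E,
\end{equation}
and that both inequalities in (i) hold with $y$ in place of $G_w(x)$.

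We claim that every $x\in H$ is the first coordinate of a point of $M$. For $\varepsilon>0$, Minty's theorem provides $(x_\varepsilon,y_\varepsilon)\in M$ with $x_\varepsilon+\varepsilon y_\varepsilon=x$. Fix $a\in E$. Monotonicity gives $\abs{x_\varepsilon-a}\le\abs{x-a}+\varepsilon\abs{f(a)}$, so $y_\varepsilon$ stays bounded as $\varepsilon\to0$, by what we just proved. Thus $x_\varepsilon\to x$, and $y_\varepsilon$ has a weak limit $y$ along a sequence. The set $M\cup\{(x,y)\}$ is monotone, whence $(x,y)\in M$.

\emph{Proof of} (ii). Let $(x,y),(x',y')\in M$, where $r=d(x)>0$ and $\abs{x-x'}\le r/2$. Let $z,z'$ be the associated points in~\eqref{defM}, and write $\omega=\omega(x)$. Choose $a\in E$ with $\abs{x-a}\le2r$, so that $\rho(a,r)/r\approx\omega$. We claim that
\begin{equation}\label{strong}
\inn{\Delta\zeta,\Delta z}\ge c\,\omega\abs{\Delta x-\Delta v}^2+c\,\omega^{-1}\abs{\Delta y-w\Delta v}^2 .
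\end{equation}
By~\eqref{scale} we have $\tau_a(z),\tau_a(z')\le Cr$, and $\tau_b(z)\ge cr$ for all $b\in E$. In the setting of Theorem~\ref{main}, the claim is therefore Lemma~\ref{envelope}(ii).

The potential case needs one more observation. Here~\eqref{defM} reads
\begin{equation}\label{split}
y+wv\in\partial\varphi(x-v),\qquad x+v\in\partial\psi(y-wv).
\end{equation}
For $b\in E$ define $s,t\ge0$ by $s=\abs{x-v-b}$ and $\rho(b,t)=\abs{y-wv-f(b)}$. By~\eqref{subgrad} for $\varphi$, the vector $y+wv-f(b)$ has length comparable to $\rho(b,s)$, and its inner product with $x-v-b$ is nonnegative. By~\eqref{subgrad} for $\psi$, the vector $x+v-b$ has length comparable to $t$, and its inner product with $y-wv-f(b)$ is nonnegative. Since
\[
(y+wv-f(b))+w(x-v-b)=(y-wv-f(b))+w(x+v-b),
\]
we conclude that $\rho(b,s)+ws\approx\rho(b,t)+wt$. Then $s\approx t$ by~\eqref{g1}, and so $s\approx t\approx\abs{x-b}$ by~\eqref{scale}. The same holds for $(x',y')$. Consequently, Lemma~\ref{envelope}(ii) applies to $\varphi$ and to $\psi$ separately, and the sum of the two estimates is~\eqref{strong}.

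Combining~\eqref{identity} and~\eqref{strong} yields
\[
\inn{\Delta x,\Delta y}\ge c\min(w,\omega)\abs{\Delta x}^2+\frac{c\,\abs{\Delta y}^2}{\max(w,\omega)}.
\]
The case $x=x'$ shows that $y$ is determined by $x\in\Omega$. For $x\in E$ this follows from (i). Thus $M$ is the graph of a map $G_w\colon H\to H$ satisfying (i) and (ii). These estimates imply that $G_w$ is continuous.

\emph{Proof of} (iii). Let $*$ denote the convex conjugate, and put
\[
k_1=\big(\varphi+\tfrac w2\abs{\cdot}^2\big)^*,\qquad
k_2=\big(\psi^*+\tfrac w2\abs{\cdot}^2\big)^*,\qquad k=\frac{k_1+k_2}{2}.
\]
These are convex $C^1$ functions on $H$. Every $q\in H$ has the form $y+wx$ with $(x,y)\in M$, and then~\eqref{split} says that $\nabla k_1(q)=x-v$ and $\nabla k_2(q)=x+v$. Hence $\nabla k(q)=x$. In other words, $\partial k^*=(\nabla k)^{-1}$ is the continuous map $G_w+w\id$. So $U_w=k^*-\frac w2\abs{\cdot}^2$ is a $C^1$ function with gradient $G_w$.

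Let $a\in E$ and $q=f(a)+wa$, so that $\nabla k_1(q)=\nabla k_2(q)=a$. We have $\varphi(a)=u(a)$ and $\psi^*(a)=\inn{a,f(a)}-\psi(f(a))=u(a)$. Therefore
\[
k_1(q)=k_2(q)=\inn{q,a}-u(a)-\tfrac w2\abs{a}^2 .
\]
Since $k^*(a)=\inn{q,a}-k(q)$, this gives $U_w(a)=u(a)$.
\end{proof}

The lower bound in Proposition~\ref{family}(ii) does not deteriorate as $w$ increases beyond $\omega(x)$. We can therefore average over a long range of $w$, which makes the error caused by the partition of unity as small as we wish.

\begin{theorem}\label{precise}
There is a map $F\colon H\to H$ such that for $x\in H$ and $a\in E$
\begin{equation}\label{far}
\abs{F(x)-f(a)}\le C\rho(a,\abs{x-a}),\qquad \inn{F(x)-f(a),x-a}\ge cN_a(\abs{x-a}),
\end{equation}
and for $x\in\Omega$ and $\abs{x-x'}\le d(x)/2$
\begin{equation}\label{near}
\begin{split}
\abs{F(x)-F(x')}&\le C\omega(x)\abs{x-x'},\\
\inn{F(x)-F(x'),x-x'}&\ge c\,\omega(x)\abs{x-x'}^2 .
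\end{split}
\end{equation}
In the potential case, $F$ can be taken to be the gradient of a function $U$ that agrees with $u$ on $E$.
\end{theorem}

\begin{proof}
Take $\chi_j$ from Lemma~\ref{partition}. Until $m$ is fixed, constants do not depend on it. Let $F_0=f$ on $E$ and
\[
F_0=\sum_j\chi_j\,G_{2^j}\qquad\text{on }\Omega .
\]
The inequalities~\eqref{far} are preserved under convex combinations, so they hold for $F_0$.

Let $x\in\Omega$ and $\abs{x-x'}\le d(x)/2$, and choose $a\in E$ with $\abs{x-a}\le 2d(x)$. Then $F_0(x)-F_0(x')=S_1+S_2$, where
\begin{align*}
S_1&=\sum_j\chi_j(x)\big(G_{2^j}(x)-G_{2^j}(x')\big),\\
S_2&=\sum_j\big(\chi_j(x)-\chi_j(x')\big)\big(G_{2^j}(x')-f(a)\big).
\end{align*}
By~\eqref{p1} and Proposition~\ref{family}(ii),
\[
\inn{S_1,x-x'}\ge c\,\omega(x)\abs{x-x'}^2,\qquad \abs{S_1}\le C2^m\omega(x)\abs{x-x'}.
\]
By~\eqref{p2} and Proposition~\ref{family}(i),
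\[
\abs{S_2}\le\frac{C\abs{x-x'}}{m\,d(x)}\,\rho(x,d(x))=\frac{C}{m}\,\omega(x)\abs{x-x'} .
\]
A sufficiently large constant $m$ now gives~\eqref{near} for $F=F_0$.

In the potential case let $U=u$ on $E$ and $U=\sum_j\chi_jU_{2^j}$ on $\Omega$. Integrating Proposition~\ref{family}(i) along a segment, we get
\begin{equation}\label{potential}
\abs{U_w(x)-\ell_a(x)}\le CN_a(\abs{x-a}),\qquad x\in H,\ a\in E .
\end{equation}
The same bound holds for $U$, so $U$ is differentiable at each $a\in E$ with gradient $f(a)$. On $\Omega$ we have $\nabla U=F_0+R$, where
\[
R=\sum_j(U_{2^j}-\ell_a)\nabla\chi_j
\]
does not depend on $a\in E$, because $\sum_j\nabla\chi_j=0$. Take $x,x',a$ as before. On the segment $[x,x']$ the functions $U_{2^j}-\ell_a$ are bounded by $C\omega(x)d(x)^2$, and their gradients by $C\omega(x)d(x)$. Thus~\eqref{p2} gives
\[
\abs{R(x)}\le\frac Cm\,\rho(x,d(x)),\qquad \abs{R(x)-R(x')}\le\frac Cm\,\omega(x)\abs{x-x'} .
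\]
Finally, $\rho(x,d(x))\le C\rho(b,\abs{x-b})$ for every $b\in E$. Hence $F=\nabla U$ satisfies both~\eqref{far} and~\eqref{near} when the constant $m$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{convex}]
The map $F$ of Theorem~\ref{precise} is continuous and extends $f$. Choose a constant $\delta'>0$ such that the $\delta'$-monotonicity inequality holds for all pairs of points covered by~\eqref{far} or~\eqref{near}. Any segment $[x,x']$ can be divided into finitely many consecutive pieces $[x_i,x_{i+1}]$ whose endpoints form such pairs. Indeed, if it meets $E$, divide it at one point of $E$; otherwise it has positive distance from $E$, and any fine partition will do. With $e=(x'-x)/\abs{x'-x}$ we obtain
\[
\inn{F(x')-F(x),e}\ge\delta'\sum_i\abs{F(x_{i+1})-F(x_i)}\ge\delta'\abs{F(x')-F(x)} .
\]
So $F$ is $\delta'$-monotone. In the potential case it follows that $U$ is convex.

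Next we show that
\begin{equation}\label{size}
\abs{F(x)-F(x')}\approx\tilde\rho(x,r):=\frac{r\,\rho(x,r+d(x))}{r+d(x)},\qquad r=\abs{x-x'}>0 .
\end{equation}
For $r\le d(x)/2$ this is contained in~\eqref{near}. Suppose $r>d(x)/2$, so that $\tilde\rho(x,r)\approx\rho(x,r)$. The upper bound follows from~\eqref{far} with a point $a\in E$ such that $\abs{x-a}<2r$. For the lower bound let $\kappa\in(0,1/2)$ be a small constant. If some $a\in E$ has $\abs{x-a}<\kappa r$, then~\eqref{far} gives
\[
\abs{F(x)-F(x')}\ge c\rho(a,r/2)-C\kappa^\alpha\rho(a,r)\ge c\rho(x,r),
\]
provided that $\kappa$ is small enough. Otherwise $d(x)\approx r$. Let $x''\in[x,x']$ be at distance $d(x)/2$ from $x$. By monotonicity and~\eqref{near},
\[
\abs{F(x')-F(x)}\ge\inn{F(x'')-F(x),e}\ge c\,\omega(x)d(x)\ge c\rho(x,r).
\]
This proves~\eqref{size}.

The function $\tilde\rho$ satisfies~\eqref{g1}, because $1\le(tr+d(x))/(r+d(x))\le t$ for $t\ge1$. Hence $F$ is $(A',\alpha)$-quasisymmetric. In particular, it is a topological embedding and $\abs{F(x)}\to\infty$ as $\abs{x}\to\infty$. Being continuous and monotone, $F$ is surjective.
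\end{proof}

\section{Examples}\label{examples}

In this section $\dim H\ge2$. We begin with sets on which some of our hypotheses are automatic.

\begin{example}\label{convexsets}
Let $E$ be convex, and let $f\colon E\to H$ be $\delta$-monotone and $(A,\alpha)$-quasisymmetric. Suppose that $u\colon E\to\R$ satisfies
\[
u(b)-u(a)=\int_0^1\inn{f(a+t(b-a)),b-a}\,dt,\qquad a,b\in E .
\]
Then~\eqref{jet} holds with $2^{-1-1/\alpha}\delta/A$ in place of $\delta$.
\end{example}

\begin{proof}
The function $t\mapsto\inn{f(a+t(b-a))-f(a),b-a}$ is nonnegative and nondecreasing, so its integral over $[0,1]$ is at least half of its value at $t=1/2$. With $p=(a+b)/2$, that value is at least $\delta\abs{f(p)-f(a)}\abs{b-a}$. It remains to note that $\abs{f(b)-f(a)}\le 2^{1/\alpha}A\abs{f(p)-f(a)}$.
\end{proof}

The case $E=H$ shows that~\eqref{jet} is necessary in Theorem~\ref{convex}.

\begin{example}\label{local}
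Let $f$ be a nonconstant $\delta$-monotone map of an open ball in $H$ into $H$. On the concentric ball of half the radius, $f$ agrees with a $\delta'$-monotone homeomorphism of $H$, where $\delta'$ depends only on $\delta$. If $f$ is a gradient, this homeomorphism can be taken to be a gradient too.
\end{example}

\begin{proof}
By the results of~\cite{Kov,TV} quoted in \S\ref{intro}, $f$ is $(A,\alpha)$-quasisymmetric on the smaller ball, with $A$ and $\alpha$ determined by $\delta$. Apply Theorem~\ref{main}, or Example~\ref{convexsets} and Theorem~\ref{convex}.
\end{proof}

The same reasoning applies to a $\delta$-monotone self-map of a closed subspace of dimension at least two. For $\R^n\subset\R^{n+1}$ it recovers the existence of the extension in~\cite{KO}.

On thin sets, quasisymmetry is a separate requirement. Identify $\R$ with a line in $H$; every increasing function on a subset of this line is $1$-monotone.

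\begin{example}\label{line}
The constant $\delta'$ in Theorem~\ref{main} cannot be bounded from below in terms of $\delta$ alone, and power quasisymmetry cannot be replaced by quasisymmetry.
\end{example}

\begin{proof}
The function $f(t)=\abs{t}^{p-1}t$ has $f(0)=0$ and $f(2)/f(1)=2^p$. By~\cite[Theorem 6]{Kov}, it can have a $\delta'$-monotone extension to $H$ only if $p$ is bounded in terms of $\delta'$.

For the second claim we use a sparse set, in the spirit of~\cite{TrV}. Let $E=\{e^{-n!}\colon n\ge2\}$ and $f(e^{-n!})=1/n!$. For any triple of distinct points of $E$ there are indices $i,j$ such that the ratio of distances is comparable to $e^{j!-i!}$, and the ratio of image distances to $j!/i!$. The second quantity is bounded when the first is, and tends to $0$ with it. So $f$ is quasisymmetric. The triples with $i=j+1\to\infty$ show that it is not power quasisymmetric. Therefore it has no $\delta'$-monotone extension to $H$.
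\end{proof}

\section{Concluding remarks}\label{remarks}

Our proof loses a definite factor both in Lemma~\ref{envelope} and in the averaging, however close $f$ may be to a homothety. On the other hand, Example~\ref{line} only rules out a good bound on $\delta'$ when the modulus of quasisymmetry is far from the identity.

\begin{question}
Can the constant $\delta'$ in Theorem~\ref{main} be chosen to tend to $1$ as $\delta$, $A$ and $\alpha$ tend to $1$, uniformly in $H$ and $E$?
\end{question}

The definition of $\delta$-monotonicity makes sense for maps from a Banach space $X$ to its dual. The Hilbert structure entered our argument through the quadratic convexity in Lemma~\ref{envelope} and through the identity~\eqref{identity}.

\begin{question}
Suppose that a Banach space $X$ admits a $\delta$-monotone quasisymmetric homeomorphism onto $X^*$. Does Theorem~\ref{main} hold for maps from subsets of $X$ into $X^*$?
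\end{question}

\end{document}
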